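\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Y}{\mathbb Y}
\newcommand{\dd}{\mathsf d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\hfill$\blacksquare$}

\begin{document}

\title{Fractional Moment Estimates for Random Unitary Operators with One Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary Anderson model on $l^2(\Z^d)$ is the product $U_\omega=D_\omega S$ of a diagonal matrix of independent phases with bounded density and a tensor product of $d$ five-diagonal unitaries with couplings $t_1,\dots,t_d\in\,]0,1[$. Joye proved exponential decay of the fractional moments of its resolvent when all couplings are small. We prove it for arbitrary $t_1$, provided $t_j\le\varepsilon\sqrt{1-t_1^2}$ for $j\ge2$, with $\varepsilon$ independent of $t_1$. In this region we find the decay rate in every direction up to a constant factor, and we obtain dynamical localization on the whole spectrum. The square root is optimal in the sense that beyond this scale the transverse decay rates must tend to zero.
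\end{abstract}

\section{Introduction}

Five-diagonal unitary matrices serve as Floquet operators for driven metallic rings \cite{bhj}, and they are the canonical matrices of orthogonal polynomials on the unit circle \cite{cmv}. A tensor product of $d$ such matrices, multiplied by a diagonal matrix of random phases, gives the unitary Anderson model introduced by Joye in \cite{j}. Each factor depends on a coupling $t_j$. It is the identity at $t_j=0$ and a pair of opposite shifts at $t_j=1$.

To our knowledge, fractional moment estimates on the whole spectrum are available in two regimes. Joye \cite{j} adapted the method of Aizenman and Molchanov \cite{am} to the case where all the $t_j$ are small. Hamza, Joye and Stolz \cite{hjs2} treated $d=1$ with any coupling, after proving spectral localization there in \cite{hjs1}. The paper \cite{hjs2} also deals with band edges and derives dynamical localization from such estimates. For recent strong disorder results on the related quantum walks, see \cite{jsw}.

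We prove one estimate which contains both regimes. The coupling $t_1$ is arbitrary, and the others are at most a small constant times $r_1=\sqrt{1-t_1^2}$. The estimate is uniform in this region, and we show that its rates are of the right order.

Finite volume criteria such as those of \cite{asfh} make it natural to expect that localized chains stay localized under a sufficiently weak coupling. The issue is the size of that coupling as $t_1\to1$. A single chain has localization length of order $r_1^{-2}$. An argument which bounds the transverse coupling by its norm compares $t_j$ with the level spacing $r_1^2$. To reach $t_j\sim r_1$, the scale suggested by the Thouless criterion \cite{th}, one must use cancellations among the $r_1^{-2}$ places where a wave can change chain. The closest result we know of is that of Peled, Schenker, Shamis and Sodin \cite{psss}. They gain a similar square root in the Wegner orbital model, by means of Gaussian blocks with an invariant law. Here there is only one phase per site, and its density is merely bounded.

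We keep the phases on hyperplanes about $r_1^{-2}$ apart and eliminate all the others. The resulting unitary matrix is controlled by transfer matrices, in which the cancellations are easy to see. Transfer matrices are very large in rare regions. We cross these regions by current conservation, and then apply a version of the fractional moment method which tolerates them.

\section{The Model and Main Result}

We write $A(k,l)$ for the matrix elements of an operator in the canonical basis $\{|k\rangle\}$. For $t\in\,]0,1[$ and $r=\sqrt{1-t^2}$, let $S_0(t)=S_eS_o$ on $l^2(\Z)$, where $S_e$ and $S_o$ act as
\begin{equation}\label{blocks}
\begin{pmatrix}r&t\\-t&r\end{pmatrix}\text{ on each pair }(2n,2n+1),\qquad
\begin{pmatrix}r&-t\\t&r\end{pmatrix}\text{ on each pair }(2n-1,2n),
\end{equation}
respectively. This is the band matrix of \cite{j}, factorized as in \cite{hjs2}. Its elements vanish for $|m-n|>2$ and satisfy
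\begin{equation}\label{ent}
|S_0(t)(m,n)|\le t^{|m-n|}.
\end{equation}
Given $t_1,\dots,t_d\in\,]0,1[$, we put $r_j=\sqrt{1-t_j^2}$ and
\begin{equation}
U_\omega=D_\omega S,\qquad S=S_0(t_1)\otimes\dots\otimes S_0(t_d),\qquad D_\omega|k\rangle=\zeta_k|k\rangle ,
\end{equation}
with $\zeta_k=e^{-i\theta_k(\omega)}$. Our hypothesis on the phases is the following.

\medskip\noindent
{\bf (H)} The $\theta_k$ are independent, with densities at most $M$ with respect to $d\theta/2\pi$.

\medskip\noindent
For $n\ne0$, the density of $\zeta_k^n$ is also at most $M$, so it gives mass at most $1/2$ to any arc of length $\pi/M$. Hence
\begin{equation}\label{q}
|\E(\zeta_k^n)|\le q:=\cos^2\frac{\pi}{4M}<1,\qquad n\neq0.
\end{equation}
Decay will be measured with
\begin{equation}
\dd(k,l)=|k_1-l_1|\ln\frac1{t_1}+\sum_{j=2}^d|k_j-l_j|\ln\frac{r_1}{t_j}.
\end{equation}

\begin{thm}\label{main}
Assume (H). There exist $\varepsilon,c\in\,]0,1[$, depending only on $d$ and $M$, with the following property. Let $t_1\in\,]0,1[$ be arbitrary and
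\begin{equation}\label{cond}
t_j\le\varepsilon\sqrt{1-t_1^2},\qquad j=2,\dots,d.
\end{equation}
Then for all $s\in\,]0,1[$, $|z|\ne1$ and $k,l\in\Z^d$,
\begin{equation}\label{est}
\E\big(|\langle k|U_\omega(U_\omega-z)^{-1}l\rangle|^s\big)\le K(s)\,e^{-cs(1-s)\dd(k,l)},
\end{equation}
where $K(s)<\infty$ depends only on $s$, $d$ and $M$.
\end{thm}

\noindent{\bf Remarks:}\\
i) Condition (\ref{cond}) holds when $\max_jt_j\le\varepsilon/2$, and it is void when $d=1$. The Theorem thus contains Theorem 2.1 of \cite{j} and the one-dimensional estimate of \cite{hjs2}.\\
ii) There is a symmetric formulation in terms of $\kappa_j=t_j/r_j$. If $t_1$ is the largest coupling, then $t_j/r_1\le\sqrt{\kappa_1\kappa_j}+\kappa_1\kappa_j$. So the Theorem applies, after relabelling the axes, whenever $\max_{i\ne j}\kappa_i\kappa_j$ is small.

\begin{cor}\label{loc}
Under the hypotheses of Theorem \ref{main}, there are $C,c'>0$, depending only on $d$ and $M$, such that
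\[
\E\Big(\sup_{n\in\Z}|\langle k|U_\omega^n\,l\rangle|\Big)\le C r_1^{-2}e^{-c'\dd(k,l)} .
\]
In particular, $U_\omega$ has pure point spectrum almost surely.
\end{cor}

The next result goes in the opposite direction. It holds for all values of the couplings.

\begin{thm}\label{conv}
Let the phases be i.i.d., with $p=|\E(\zeta_0)|^2<1$. Suppose that for some $s\in\,]0,1[$, $K<\infty$ and $\gamma_1,\dots,\gamma_d\ge0$, the left side of (\ref{est}) is at most $K\exp(-\sum_j\gamma_j|k_j-l_j|)$ for all $k,l$ and $|z|\ne1$. Then
\begin{equation}\label{upper}
\gamma_j\le s\ln\frac1{t_j}\quad\text{for all }j,\qquad
2\sinh\frac{\gamma_j}2\le\frac{r_i}{(1-p)\,t_it_j}\quad\text{for all }i\ne j .
\end{equation}
\end{thm}

\noindent{\bf Remarks:}\\
i) In the region (\ref{cond}) this gives $\gamma_1\le\ln(1/t_1)$ and $\gamma_j\le2\ln(r_1/t_j)+C$ for $j\ge2$. For the latter, use the first bound if $t_1\le1/2$ and the second one otherwise. At fixed $s$, every rate in (\ref{est}) is therefore optimal up to a constant factor.\\
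ii) If $t_j/r_1\to\infty$, then $\gamma_j=O(r_1/t_j)\to0$. Hence (\ref{cond}) cannot be relaxed by an unbounded factor while the transverse rates stay bounded below.\\
iii) Fix $s$ and an i.i.d. law satisfying (H), and let the couplings vary. By the two theorems, the estimate holds with all but at most one of its rates tending to infinity if and only if $\max_{i\ne j}\kappa_i\kappa_j\to0$.

\medskip\noindent{\bf Note:}\\
We do not determine the whole localized phase. For $d=2$ one expects exponential decay for all $t_1,t_2\in\,]0,1[$, and we have not been able to prove this. The recent preprint \cite{o2} obtains pure point spectrum for the planar self-adjoint model at every disorder. It relies on the symmetry of scattering matrices, which is not available here. For $d\ge3$ one expects delocalization when $t_2/r_1,\dots,t_d/r_1$ are large; see \cite{o1} for the self-adjoint model at weak disorder. Theorem \ref{conv} only shows that the localization lengths are then large.

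\medskip
Section \ref{alg} sets up the elimination of phases and the transfer matrices. Theorem \ref{main} is proven in Section \ref{fm}, the Corollary in Section \ref{sloc}, and Theorem \ref{conv} in Section \ref{opt}. The four lemmas used in Section \ref{fm} are proven in the Appendix.

\section{Schur Complements and Transfer Matrices}\label{alg}

We omit $\omega$ from now on, and write $t=t_1$, $r=r_1$.

Let $G(w)=(1-wU)^{-1}$ for $|w|<1$. The operator $U(U-z)^{-1}$ equals $G(\bar z)^*$ if $|z|<1$ and $1-G(1/z)$ if $|z|>1$, so it suffices to bound $G(w)$. The definition of $U$ makes sense on the torus $(\Z/2N\Z)^d$. By the Neumann series, the matrix elements of $G(w)$ are bounded limits of their versions on large tori. These versions are linear combinations of functions $(1-we^{i\varphi})^{-1}$, so they belong to the Hardy space $H^s$. The $s$-th power of their modulus is thus at most the Poisson integral of its boundary values. Finally, (H) is preserved when all phases are multiplied by a number of modulus one. It is therefore enough to prove, under (H),
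\begin{equation}\label{goal}
\E\big(|(1-U)^{-1}(k,l)|^s\big)\le K(s)\,e^{-cs(1-s)\dd(k,l)}
\end{equation}
along a sequence of tori with $N\to\infty$ which does not change when the phases are rotated. We work on such a torus in this section and the next.

Let $A$ be a contraction on $l^2(X\cup Z)$, with $X$, $Z$ finite and disjoint, and let $D$ be a diagonal matrix of phases satisfying (H). Every principal minor of $1-DA$ is a polynomial in the phases with constant term $1$, hence is almost surely non-zero. The Schur formula gives
\begin{equation}\label{schur}
\big((1-DA)^{-1}\big)_{XX}=(1-D_XW)^{-1},\qquad W=A_{XX}+A_{XZ}(1-D_ZA_{ZZ})^{-1}D_ZA_{ZX}.
\end{equation}
In other words, $W\psi_X=(A\psi)_X$, where $\psi$ is the unique extension of $\psi_X$ with $\psi_Z=D_Z(A\psi)_Z$. Since $\|\psi_Z\|=\|(A\psi)_Z\|$, the matrix $W$ is a contraction, and it is unitary if $A$ is. It does not depend on $D_X$.

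We apply this to $A=S$. Write sites as $(n,a)$, where $a\in\Y=(\Z/2N\Z)^{d-1}$ labels the {\it chains}. View a vector $\psi$ as a sequence $\psi_n\in l^2(\Y)$. Put
\[
S_\perp=S_0(t_2)\otimes\dots\otimes S_0(t_d),\qquad D_n=\diag(\zeta_{(n,a)})_{a\in\Y},\qquad V_n=D_nS_\perp ,
\]
and let $S_e$, $S_o$ act on the first coordinate. Choose some values of $n$, called {\it cuts}, and let $X$ be the union of the sets $\{2n,2n+1\}\times\Y$ over all cuts. With $\phi=S_o\psi$, the equations for the extension of $\psi_X$ read
\begin{equation}\label{eqs}
\psi_{2m}=V_{2m}(r\phi_{2m}+t\phi_{2m+1}),\qquad \psi_{2m+1}=V_{2m+1}(-t\phi_{2m}+r\phi_{2m+1}),
\end{equation}
for every $m$ which is not a cut. As $X$ is a union of blocks of $S_e$,
\begin{equation}\label{W}
W=S_\perp S_e\Sigma,\qquad\text{where }\Sigma:\psi_X\mapsto\phi_X\text{ is unitary}.
\end{equation}

Two consecutive cuts $n<n'$ bound a {\it slab} of length $\ell=n'-n$. The equations (\ref{eqs}) with $n<m<n'$ involve only $\psi_{2n+1},\dots,\psi_{2n'}$. So $\Sigma$ is the direct sum over slabs of the unitary scattering matrices
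\[
(\psi_-,\psi_+):=(\psi_{2n+1},\psi_{2n'})\ \longmapsto\ (\phi_-,\phi_+):=(\phi_{2n+1},\phi_{2n'}).
\]
Introduce, on $l^2(\Y)\otimes\C^2$,
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H=\frac1t\begin{pmatrix}1&r\\r&1\end{pmatrix},\qquad
\Gamma_m=\begin{pmatrix}-V_{2m+1}&0\\0&1\end{pmatrix}H\begin{pmatrix}1&0\\0&-V_{2m}^*\end{pmatrix}.
\]
The relation $\phi=S_o\psi$ says that $H$ maps $(\psi_{2m-1},-\phi_{2m-1})$ to $(\phi_{2m},\psi_{2m})$. Equation (\ref{eqs}) says that $\Gamma_m$ maps $(\phi_{2m},\psi_{2m})$ to $(\psi_{2m+1},-\phi_{2m+1})$. Hence
\begin{equation}\label{T}
\binom{\phi_+}{\psi_+}=T\binom{\psi_-}{-\phi_-},\qquad T=H\,\Gamma_{n'-1}H\cdots\Gamma_{n+1}H,\qquad T^*JT=J.
\end{equation}
The last identity holds for each factor and expresses current conservation.

We now expand $T$ in the transverse couplings. For $\lambda=(\lambda_2,\dots,\lambda_d)\in\C^{d-1}$, define $S_\perp(\lambda)$ by the substitutions
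\[
t_j\to\lambda_jt_j,\qquad r_j\to1-\lambda_j^2(1-r_j)
\]
in the blocks (\ref{blocks}) of $S_0(t_j)$. In $T$, replace $V_m$ by $D_mS_\perp(\lambda)$ and $V_m^*$ by $S_\perp(\lambda)^{\mathsf T}D_m^*$. This gives a polynomial
\[
T(\lambda)=\sum_\alpha\lambda^\alpha T_\alpha,\qquad T=\sum_\alpha T_\alpha ,
\]
where $\alpha=(\alpha_2,\dots,\alpha_d)$ runs over multi-indices. We write $T_\alpha(a,b)$ for the $2\times2$ blocks, and $\|T_\alpha(a,\cdot)\|$ for the Hilbert--Schmidt norm of a row of blocks. Each move in direction $j$ carries a factor $\lambda_j$. Therefore:

\medskip\noindent
{\bf (L)} The row $T_\alpha(a,\cdot)$ is supported on the chains $b$ with $|b_j-a_j|\le\alpha_j$ for all $j$. It depends only on the phases of these chains inside the slab.

\medskip\noindent
In particular, $T_0$ describes decoupled chains and $T_0(a,a)\in U(1,1)$.

\section{Estimates on Fractional Moments}\label{fm}

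We need four lemmas. The first is the usual a priori bound, see Theorem 3.1 of \cite{hjs2}, here for a general contraction.

\begin{lem}\label{apriori}
Let $A$ be a finite contraction and let $D$ satisfy (H). For $0<s<1$, the average of $|(1-DA)^{-1}(u,v)|^s$ over $\zeta_u$ and $\zeta_v$ is almost surely bounded by a constant depending only on $s$ and $M$.
\end{lem}

The second contains the cancellations mentioned in the Introduction. In a slab of length $r^{-2}$, a transverse move costs $t_j/r$ rather than $t_j/r^2$.

\begin{lem}[Dephasing Lemma]\label{deph}
Let $t_*>0$. There is $C=C(d,M,t_*)$ such that, for $t\ge t_*$, every slab of length $\ell$ and every chain $a$,
\[
\sum_\alpha\ \prod_{j\ge2}\Big(\frac r{t_j}\Big)^{2\alpha_j}\,\E\big(\|T_\alpha(a,\cdot)\|^2\big)\le Ce^{Cr^2\ell}.
\]
\end{lem}

The third says that a single chain is opaque on the same scale.

\begin{lem}\label{chain}
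For every slab of length $\ell$, $\ \E\big(\|T_0(a,a)\|^{-1}\big)\le e^{-(1-q^2)r^2(\ell-1)/10}$.
\end{lem}

The last one is a large disorder estimate which allows for rare regions without decay. Let $\LL$ be a product of $d$ finite cyclic groups, with distance $|x-y|_\mu=\sum_j\mu_j|x_j-y_j|$ and closed balls $B(x,\rho)$. Given a family of balls, called {\it bad}, set
\begin{equation}\label{delta}
\delta(x,y)=\min\sum_{i=0}^n\operatorname{dist}_\mu(B_i,B_{i+1}),
\end{equation}
where $n\ge0$, $B_0=\{x\}$, $B_{n+1}=\{y\}$, and $B_1,\dots,B_n$ are bad. This is a pseudo-distance. It is at most $|x-y|_\mu$ and vanishes on each bad ball.

\begin{lem}\label{iter}
There are an integer $\mu_0\ge1$ and constants $K,c_0>0$, depending only on $d$ and $M$, such that the following holds if $\min_j\mu_j\ge\mu_0$. Let $\mathcal F_x$, $x\in\LL$, be independent $\sigma$-algebras generating $\mathcal F$. Let $W$ be an $\mathcal F$-measurable contraction on $l^2(\LL)\otimes\C^m$, $m\le4$, and let $D$ satisfy (H) and be independent of $\mathcal F$. For each $x\in\LL$ and each integer $\rho\ge\mu_0$, declare $B(x,\rho)$ bad on an event of probability at most $e^{-\rho/2}$, measurable with respect to the $\mathcal F_y$ with $y\in B(x,\rho)$. If almost surely
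\begin{equation}\label{Wdec}
\|W(x,y)\|\le4e^{-\delta(x,y)/2}\qquad\text{for all }x,y\in\LL,
\end{equation}
then $\E\big(\|(1-DW)^{-1}(x,y)\|^{1/2}\big)\le Ke^{-c_0|x-y|_\mu}$.
\end{lem}

We turn to the proof of (\ref{goal}). It suffices to treat $s=1/2$. Smaller $s$ then follow from Jensen's inequality. For $s>1/2$, H\"older's inequality interpolates between the exponent $1/2$, with weight $(1-s)/s$, and the exponent $(1+s)/2$, where Lemma \ref{apriori} applies.

Put $t_*=e^{-\mu_0}$; we shall have $\varepsilon\le t_*$. If $t\le t_*$, apply Lemma \ref{iter} to $W=S$, with $\mu_j=\ln(1/t_j)$ and no bad balls. Condition (\ref{Wdec}) follows from (\ref{ent}), and $|k-l|_\mu\ge\dd(k,l)$ for large $N$. So we assume $t\ge t_*$ from now on.

\medskip\noindent{\bf Choice of scales.}
By Lemma \ref{chain} there is $L_0=L_0(d,M)$ such that, with $L=\lceil L_0/r^2\rceil$, every slab of length at least $L$ satisfies
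\begin{equation}\label{opaque}
\PP\big(\|T_0(a,a)\|<4e^{\mu_0}\big)\le e^{-\mu_0}.
\end{equation}
Set $\mu_1=\mu_0$ and $\mu_j=\frac15\ln(r/t_j)$ for $j\ge2$. We use $|\cdot|_\mu$ also for chains and multi-indices. By Lemma \ref{deph} there is $\Theta=\Theta(d,M)$ such that every slab of length at most $2L$ satisfies
\begin{equation}\label{Theta}
\sum_\alpha e^{10|\alpha|_\mu}\,\E\big(\|T_\alpha(a,\cdot)\|^2\big)\le\Theta .
\end{equation}
Let $\rho_0\ge\mu_0$ be an integer, large in terms of $d$, $\mu_0$ and $\Theta$, and put $\varepsilon=e^{-10\rho_0}$. Then (\ref{cond}) gives $\mu_j\ge2\rho_0$ for $j\ge2$.

Take for $N$ a large multiple of $2L$. Given $k$ and $l$, choose $n_0$ and $1\le h\le L$ such that $\lfloor k_1/2\rfloor$ and $\lfloor l_1/2\rfloor$ belong to $\{n_0,n_0+h\}+2L\Z$. This is our set of cuts, so that $k,l\in X$. The two cuts $n_0+2Li$ and $n_0+2Li+h$ form {\it layer} $i$. We attach two slabs to this layer: the short one between its two cuts, and the long one, of length between $L$ and $2L$, which joins it to layer $i+1$.

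The four sites of layer $i$ on chain $a$ form the {\it cell} $(i,a)$, and $\LL$ is the torus of cells. Let $\mathcal F_{(i,a)}$ be generated by the phases of chain $a$ inside the two slabs attached to layer $i$. These are phases outside $X$. We shall apply Lemma \ref{iter} to $D_X$ and the matrix $W$ of (\ref{W}).

\medskip\noindent{\bf Bad balls.}
For a slab, a chain $a$ and an integer $\rho>\rho_0$, consider the event
\[
A(a,\rho)=\big\{\,\|T_\alpha(a,\cdot)\|>e^{\rho-5|\alpha|_\mu}\text{ for some }\alpha\text{ with }|\alpha|_\mu\le\rho\,\big\}.
\]
By (\ref{Theta}), its probability is at most $\Theta e^{-2\rho}\le e^{-\rho}/2$. Declare $B((i,a),2\rho)$ bad if $A(a,\rho)$ occurs in one of the two slabs attached to layer $i$. Declare $B((i,a),\mu_0)$ bad if the event in (\ref{opaque}) occurs in the long slab. No other ball is bad. By (L), these events are as required in Lemma \ref{iter}. It remains to prove (\ref{Wdec}).

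Fix a slab. Let $\rho(a)$ be the largest $\rho$ for which $A(a,\rho)$ occurs, and $\rho(a)=\rho_0$ if there is none. For any $\alpha$, the event $A(a,\rho)$ fails for $\rho=\max(\rho(a)+1,\lceil|\alpha|_\mu\rceil)$. Hence
\[
\|T_\alpha(a,\cdot)\|\le e^{\rho(a)+1-4|\alpha|_\mu}.
\]
Summing over $\alpha$ with the help of (L), we get for $\rho_0$ large
\begin{align}
\|T(a,b)\|&\le6\,e^{\rho(a)-4|a-b|_\mu},\label{Tab}\\
\|(T-T_0)(a,\cdot)\|&\le e^{-\rho_0}\qquad\text{if }\rho(a)=\rho_0.\label{TT0}
\end{align}

\medskip\noindent{\bf Transverse decay.}
We use weights in the manner of Combes and Thomas \cite{ct}. Let $F:\Y\to\mathbb R$ satisfy $|F(a)-F(b)|\le|a-b|_\mu$, and be constant on $\{b:|b-a|_\mu\le\rho(a)\}$ for every $a$. As $T^{-1}=JT^*J$, we have
\[
e^FTe^{-F}=T(1+Q),\qquad Q=JT^*J\,(e^FTe^{-F}-T).
\]
The block $(b',b)$ of $e^FTe^{-F}-T$ vanishes unless $|b'-b|_\mu>\rho(b')$, and its norm is at most $e^{|b'-b|_\mu}\|T(b',b)\|$. Thus (\ref{Tab}) yields
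\[
\|Q(a,b)\|\le36\!\!\sum_{b':\,|b'-b|_\mu>\rho(b')}\!\!e^{2\rho(b')-4|b'-a|_\mu-3|b'-b|_\mu}\le36\sum_{b'\ne b}e^{-4|b'-a|_\mu-|b'-b|_\mu}.
\]
By the Schur test, $\|Q\|\le1/10$ for $\rho_0$ large. For $\xi=e^F(\psi_-,-\phi_-)$ and $\xi'=e^F(\phi_+,\psi_+)$, relation (\ref{T}) then gives
\[
\langle\xi'|J\xi'\rangle=\langle(1+Q)\xi|J(1+Q)\xi\rangle\le\langle\xi|J\xi\rangle+\tfrac14\|\xi\|^2 .
\]
After rearrangement, this reads
\[
\|e^F\phi_+\|^2+\tfrac34\|e^F\phi_-\|^2\le\|e^F\psi_+\|^2+\tfrac54\|e^F\psi_-\|^2 .
\]
So the scattering matrix of the slab, conjugated by $e^F$, has norm at most $2$.

Suppose the slab is attached to layer $i$, and let $i'\in\{i,i+1\}$, $b\in\Y$. The function $F(a)=\delta((i',a),(i',b))$ is admissible. Indeed, if $\rho(a)=\rho_0$, the set where $F$ must be constant is $\{a\}$. Otherwise its copy in layer $i'$ lies in the bad ball $B((i,a),2\rho(a))$. We conclude that the block of the scattering matrix from chain $b$ to chain $a$ has norm at most
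\begin{equation}\label{trans}
2\,e^{-\delta((i',a),(i',b))},\qquad i'\in\{i,i+1\}.
\end{equation}
In particular, $\|\Sigma(x,y)\|\le2e^{-\delta(x,y)}$ when $x$ and $y$ are in the same layer.

\medskip\noindent{\bf Transmission.}
The other non-zero blocks of $\Sigma$ connect adjacent layers. Each has a single non-zero element, which is a transmission amplitude through a long slab. Consider this slab, and a chain $a$ with $\delta((i,a),(i+1,a))>0$. No ball centered at $(i,a)$ is then bad, so $\rho(a)=\rho_0$ and $g=T_0(a,a)$ satisfies $\|g\|\ge4e^{\mu_0}$. Since $g\in U(1,1)$, we have $|\det g|=1$, $|g_{12}|\le|g_{22}|$ and $|g_{22}|\ge\|g\|/2$.

For an incoming vector $(\psi_-,\psi_+)$ of norm one, (\ref{T}) and (\ref{TT0}) give
\[
\binom{\phi_+(a)}{\psi_+(a)}=g\binom{\psi_-(a)}{-\phi_-(a)}+\binom{\eta_1}{\eta_2},\qquad|\eta_1|,|\eta_2|\le\sqrt2\,e^{-\rho_0}.
\]
Solving, we find
\[
\phi_+(a)=\frac{\det g}{g_{22}}\,\psi_-(a)+\eta_1-\frac{g_{12}}{g_{22}}\,\eta_2\ \text{ if }\psi_+=0,\qquad
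\phi_-(a)=\frac{\eta_2-\psi_+(a)}{g_{22}}\ \text{ if }\psi_-=0.
\]
Every transmission amplitude into chain $a$ is therefore at most $\frac12e^{-\mu_0}+3e^{-\rho_0}\le e^{-\mu_0}$.

Now let $x,y$ be in adjacent layers, and let $y'$ be the cell on the chain of $x$ in the layer of $y$. As $\delta(x,y')\le\mu_0$, we have just shown that $\|\Sigma(x,y)\|\le e^{-\delta(x,y')}$; this bound is trivial when $\delta(x,y')=0$. Also $\|\Sigma(x,y)\|\le2e^{-\delta(y',y)}$ by (\ref{trans}). Taking the geometric mean, we obtain
\[
\|\Sigma(x,y)\|\le2e^{-\delta(x,y)/2}\qquad\text{for all }x,y\in\LL .
\]

Finally, $S_e$ acts within cells, and $|S_\perp(a,b)|\le e^{-5|a-b|_\mu}$ by (\ref{ent}). Since $\sum_be^{-4|b|_\mu}\le2$, formula (\ref{W}) gives (\ref{Wdec}).

Let $x$, $y$ be the cells of $k$, $l$. Lemma \ref{iter} and (\ref{schur}) bound $\E(|(1-U)^{-1}(k,l)|^{1/2})$ by $Ke^{-c_0|x-y|_\mu}$. For large $N$,
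\[
|x-y|_\mu\ge\frac{|k_1-l_1|}{4L}-1+\frac15\sum_{j\ge2}|k_j-l_j|\ln\frac r{t_j}.
\]
Here $1/L\ge r^2/(L_0+1)$, and $r^2\ge2t_*^2\ln(1/t)$ because $t\ge t_*$. This proves (\ref{goal}) and Theorem \ref{main}. \ep

\section{Localization}\label{sloc}

We prove Corollary \ref{loc} by the second moment argument of Graf \cite{g}, whose unitary version is in \cite{hjs2}. We are back on $\Z^d$, and $G=G(w)$ with $w=\varrho e^{i\varphi}$, $\varrho<1$. We have
\begin{equation}\label{ward}
(1-\varrho^2)GG^*=G+G^*-1=\sum_{n\in\Z}\varrho^{|n|}e^{in\varphi}U^n .
\end{equation}
Fix $k$. The resolvent identity, applied to the change of $\zeta_k$ into $0$, gives
\[
G(k,k)=\frac1{1-\zeta_kf},\qquad|G(k,l)|=\frac{a_l}{|1-\zeta_kf|},
\]
where $f$ and $a_l\ge0$ do not depend on $\zeta_k$, and $a_k=1$. The $(k,k)$ element of (\ref{ward}) reads $(1-\varrho^2)\sum_la_l^2=1-|f|^2$. If $\E_k$ denotes the average over $\zeta_k$, it follows that
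\[
(1-\varrho^2)\,\E_k\big(|G(k,l)|^2\big)\le M\frac{(1-\varrho^2)a_l^2}{1-|f|^2}\le M\min(1,a_l^2)\le2M\,\E_k\big(|G(k,l)|^{1/2}\big).
\]
By Theorem \ref{main}, $(1-\varrho^2)\E(|G(k,l)|^2)\le Ce^{-c\dd(k,l)/4}$. Taking Fourier coefficients in (\ref{ward}) yields
\[
\sup_n|U^n(k,l)|\le\liminf_{\varrho\to1}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,(1-\varrho^2)\sum_m|G(k,m)|\,|G(l,m)| .
\]
By Fatou's Lemma and the Cauchy--Schwarz inequality, the expectation of the left side is at most
\[
C\sum_me^{-c(\dd(k,m)+\dd(m,l))/8}\le C'r^{-2}e^{-c\dd(k,l)/16},
\]
where we used $\ln(1/t)\ge r^2/2$. In particular, $\sum_k\sup_n|U^n(k,l)|^2<\infty$ almost surely for every $l$. Each $|l\rangle$ then has a relatively compact orbit, so it belongs to the pure point subspace. \ep

\section{Optimality}\label{opt}

We prove Theorem \ref{conv}. By symmetry, it suffices to prove the first bound for $\gamma_1$ and the second one for $i=1$.

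Let $l=(0,a)$ and $k=(-2n,b)$. In the first coordinate, there is only one way to go from $0$ to $-2n$ in at most $n$ steps. So the Taylor series of $G(w)(k,l)$ starts with
\[
(-t^2w)^n\,\mathcal V_n(b,a),\qquad\mathcal V_n=V_{-2n}\cdots V_{-4}V_{-2}.
\]
The function $|w^{-n}G(w)(k,l)|^s$ is subharmonic. Hence $t^{2ns}\E(|\mathcal V_n(b,a)|^s)$ obeys the assumed bound. Since $\mathcal V_n$ is unitary,
\[
p_n(b,a):=\E\big(|\mathcal V_n(b,a)|^2\big)\le K\Lambda^ne^{-\sum_{j\ge2}\gamma_j|b_j-a_j|},\qquad\Lambda=t^{-2s}e^{-2\gamma_1}.
\]
The probability distribution $p_n(\cdot,a)$ is supported on at most $(4n+1)^d$ points. Summing over $b$ and letting $n\to\infty$ gives $\Lambda\ge1$, which is the first bound. Moreover $\Lambda<t^{-2}$, so that for $j\ge2$ and $\gamma=\gamma_j$,
\begin{equation}\label{fin}
\sum_nt^{2n}\sum_bp_n(b,a)\,e^{\gamma(b_j-a_j)}<\infty .
\end{equation}

For any operator $A$ on $l^2(\Z^{d-1})$ we have $\E(D_nAD_n^*)=pA+(1-p)\diag A$, where $\diag A$ is the diagonal part. Insert this $n$ times in $\E(\mathcal V_n|a\rangle\langle a|\mathcal V_n^*)$. All terms are non-negative, and we keep those ending with the diagonal part. This gives
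\[
p_n\ge\sum_{\nu\ge1}\ \sum_{m_1+\dots+m_\nu=n}\ \Big(\prod_{i=1}^\nu(1-p)p^{m_i-1}\Big)\,P_{m_\nu}\cdots P_{m_1},\qquad P_m(b,a)=|S_\perp^m(b,a)|^2,
\]
with all $m_i\ge1$. The $j$-th marginal of $P_m$ is $|S_0(t_j)^m(b_j,a_j)|^2$. This kernel is invariant under translation by $2$. It is also invariant under the reflection $u\mapsto1-u$, because this reflection and conjugation by $(-1)^u$ both change $t_j$ into $-t_j$. Put
\[
w_m=(1-p)p^{m-1}t^{2m},\qquad e_m^\pm=\sum_{u\text{ even}}|S_0(t_j)^m(u,0)|^2e^{\pm\gamma u},
\]
and define $o_m^\pm$ in the same way with $u$ odd. Keeping track of the parity of the $j$-th coordinate, we see from (\ref{fin}) that the powers of the non-negative matrix
\[
\sum_{m\ge1}w_m\begin{pmatrix}e_m^+&o_m^-\\o_m^+&e_m^-\end{pmatrix}
\]
are summable. Its largest eigenvalue is thus less than $1$. This eigenvalue is at least the arithmetic mean of the diagonal elements plus the geometric mean of the other two. By the Cauchy--Schwarz inequality,
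\[
\sum_mw_m\chi_m\le1,\qquad\chi_m=\tfrac12(e_m^++e_m^-)+(o_m^+o_m^-)^{1/2}\ge1 .
\]
From (\ref{blocks}),
\[
\chi_1=r_j^4+t_j^4\cosh2\gamma+2r_j^2t_j^2\cosh\gamma\ge1+4t_j^2\sinh^2(\gamma/2).
\]
Therefore
\[
4(1-p)\,t^2t_j^2\sinh^2(\gamma/2)\le1-\sum_mw_m=\frac{r^2}{1-pt^2}\le\frac{r^2}{1-p},
\]
which is the second bound in (\ref{upper}). \ep

\section{Appendix}

\subsection{Proof of Lemma \ref{apriori}}

By (\ref{schur}) with $X=\{u,v\}$, we may replace $A$ by a contraction $W$ on $l^2(X)$. At the cost of a factor $M^2$, we may take $\zeta_u$ and $\zeta_v$ uniform. We may then replace $D_X$ by $wD_X$, with $w$ uniform on the unit circle. For any vector $f$, the function $h(w)=\langle f|(1-wD_XW)^{-1}f\rangle$ is analytic in the unit disc, with $\operatorname{Re}h\ge0$ and $h(0)=\|f\|^2$. Since $|h|^s\cos(\pi s/2)\le\operatorname{Re}h^s$, the mean of $|h|^s$ on the unit circle is at most $\|f\|^{2s}/\cos(\pi s/2)$. Polarization ends the proof. \ep

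\subsection{Proof of the Dephasing Lemma}

By Parseval's identity on the torus $|\lambda_j|=r/t_j$, it suffices to bound the diagonal elements of $\E(T(\lambda)T(\lambda)^*)$ by $Ce^{Cr^2\ell}$ for such $\lambda$.

Each factor $H\Gamma_m$ of $T(\lambda)$ is a product of two random diagonal matrices and four deterministic ones. The deterministic ones are $H$, twice, and $S_\perp(\lambda)$ and its transpose, each acting on one component. They have the form $1+Y$, with
\[
\|Y\|\le Cr,\qquad\|\diag Y\|\le Cr^2 .
\]
For $H$ this follows from $t\ge t_*$. For the others it follows from $|\lambda_jt_j|=r$ and $|\lambda_j|^2(1-r_j)\le r^2$, since both bounds are stable under products of a bounded number of factors.

By independence, $\E(T(\lambda)T(\lambda)^*)$ is obtained from the identity by applying successively the maps $A\mapsto(1+Y)A(1+Y)^*$ and $A\mapsto\E(\mathcal DA\mathcal D^*)$, where $\mathcal D$ is one of the random diagonal matrices. Let $u=\|\diag A\|$ and $v=\|A-\diag A\|$.

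A map of the first kind changes $A$ by at most $Cr(u+v)$ in norm, and changes $\diag A$ by at most $C(r^2u+rv)$. A map of the second kind preserves $\diag A$. It multiplies the off-diagonal part by $\E(\mathcal D)$ on the left and by $\E(\mathcal D)^*$ on the right. The two matrices $\mathcal D$ in $\Gamma_m$ act on complementary components, so the product of their expectations has norm at most $q$. Hence one factor $H\Gamma_m$ transforms $(u,v)$ into $(u',v')$ with
\[
u'\le(1+Cr^2)u+Crv,\qquad v'\le Cru+(q^2+Cr)v .
\]
Suppose $Cr\le(1-q^2)/2$, and let $b=2C/(1-q^2)$. Then
\[
u'+brv'\le\big(1+C(1+b)r^2\big)(u+brv),
\]
and the claim follows by iteration. Otherwise $r$ is bounded below, and each factor has norm at most $1+Cr\le e^{C'r^2}$. \ep

\subsection{Proof of Lemma \ref{chain}}

We follow the approach of Shubin, Vakilian and Wolff \cite{svw}. For $g\in U(1,1)$ with $g^{-1}=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$, let
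\[
(\Pi(g)f)(w)=\frac1{|a_3w+a_4|}\,f\Big(\frac{a_1w+a_2}{a_3w+a_4}\Big).
\]
This defines a unitary representation on $L^2$ of the unit circle, with normalized measure. Since $\|g\|=|a_3|+|a_4|$, we have $\|g\|^{-1}\le\langle1|\Pi(g)1\rangle$. Let $\Gamma$ be the restriction of $\Gamma_m$ to one decoupled chain. By independence, it suffices to show that
\begin{equation}\label{gap}
\|\E(\Pi(\Gamma))\|^2\le\big(1+(1-q^2)r^2/4\big)^{-1}.
\end{equation}

Diagonal matrices act by rotations. So $\E(\Pi(\Gamma))=Q_2\Pi(H)Q_1$, where $Q_1,Q_2$ are Fourier multipliers which fix the constants. By (\ref{q}), they have norm at most $q$ on the orthogonal complement. Write $(1-x)^{-1/2}=\sum_nb_nx^n$, so that $0<b_n\le1/2$ for $n\ge1$. Then
\[
0<\langle1|\Pi(H)1\rangle=t\sum_nb_n^2r^{2n}\le\frac{1+t}2\le1-\frac{r^2}4 .
\]
Let $\|f\|=1$, $f_1=Q_1f$, $f_2=\Pi(H)f_1$ and $f_3=Q_2f_2$, and let $\perp$ denote the component orthogonal to the constants. For unit vectors $e,e'$ one has $|\langle e|f_1\rangle|^2+|\langle e'|f_1\rangle|^2\le(1+|\langle e|e'\rangle|)\|f_1\|^2$. With $e=1$ and $e'=\Pi(H)^*1$, this gives
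\[
\|f_1^\perp\|^2+\|f_2^\perp\|^2\ge\frac{r^2}4\|f_1\|^2\ge\frac{r^2}4\|f_3\|^2 .
\]
On the other hand, $\|f_3\|^2\le1-(1-q^2)(\|f_1^\perp\|^2+\|f_2^\perp\|^2)$. These two inequalities imply (\ref{gap}). \ep

\subsection{Proof of Lemma \ref{iter}}

We write $|\cdot|$ for $|\cdot|_\mu$ and take $\mu_0$ as large as needed. A ball of radius $R$ has at most $(1+2R)^d$ points. For each $\eta>0$, the sum $\sum_{x\ne0}e^{-\eta|x|}$ tends to $0$ as $\mu_0\to\infty$, uniformly in $\LL$.

\medskip\noindent{\bf Step 1: $\delta$ is rarely small.}
Almost surely there are finitely many bad balls. By Vitali's Lemma, we can select disjoint ones whose triples contain all the others. In a minimizing sequence for (\ref{delta}), replace each ball by a triple containing it, and erase loops. This produces disjoint bad balls $B(c_i,\rho_i)$, $1\le i\le n$, such that
\[
\delta(x,y)\ge\sum_{i=0}^n|c_{i+1}-c_i|-6\sum_{i=1}^n\rho_i,\qquad c_0=x,\quad c_{n+1}=y .
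\]
Disjoint balls are bad independently of each other. Summing over all choices, and using $\sum_i|c_{i+1}-c_i|\ge|x-y|$, we get
\[
\E\big(e^{-\delta(x,y)/14}\big)\le e^{-3|x-y|/56}\sum_{n\ge0}\Big(\sum_{v\in\LL}e^{-|v|/56}\sum_{\rho\ge\mu_0}e^{-\rho/14}\Big)^n\le2e^{-3|x-y|/56}.
\]
Hence
\begin{equation}\label{fpp}
\PP\big(\delta(x,y)<|x-y|/2\big)\le2e^{-|x-y|/56}.
\end{equation}

\medskip\noindent{\bf Step 2: a radius for each cell.}
Let $\mathcal R=\{\mu_0,2\mu_0,4\mu_0,\dots\}$. For $R\in\mathcal R$, let $E(x,R)$ be the following event: for some $v$ with $R/2<|x-v|\le R$, the sum in (\ref{delta}) from $x$ to $v$ can be made less than $|x-v|/2$ using only bad balls contained in $B(x,R)$. This event is measurable with respect to the $\sigma$-algebras in $B(x,R)$. By (\ref{fpp}),
\begin{equation}\label{E}
\PP(E(x,R))\le2(1+2R)^de^{-R/112}\le e^{-R/120}.
\end{equation}
Let $R(x)$ be the largest $R$ for which $E(x,R)$ occurs, and $R(x)=0$ if there is none.

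We claim that $\delta(x,v)\ge|x-v|/2$ whenever $|x-v|>R(x)$. If not, take a minimizing sequence, and let $v'$ be farthest from $x$ among $v$ and the points of its balls. The part of the sequence leading to $v'$ shows that $E(x,R)$ occurs for the $R\in\mathcal R$ with $R/2<|x-v'|\le R$. Then $R(x)\ge|x-v'|\ge|x-v|$, a contradiction.

The claim, the triangle inequality and (\ref{Wdec}) give
\begin{equation}\label{row}
\|W(u,v)\|^{1/2}\le2e^{-(|x-v|-2R(x))_+/8}\qquad\text{for }u\in B(x,R(x)),\ v\in\LL .
\end{equation}

\medskip\noindent{\bf Step 3: expansion.}
We iterate on depleted sets, as in \cite{asfh,sch}, but we remove a ball of random radius at each step. Fix $y$. For $\Omega\subset\LL$ containing $y$, let $G_\Omega=(1-(DW)_{\Omega\Omega})^{-1}$, and for $x\in\Omega$ let
\[
g_\Omega(x)=\E\big(\|G_\Omega(x,y)\|^{1/2}\,\big|\,\mathcal F\big).
\]
By Lemma \ref{apriori}, the average of $\|G_\Omega(x,u)\|^{1/2}$ over the phases of the cells $x$ and $u$ is at most $C_1=C_1(M)$. In particular $g_\Omega\le C_1$. Put $B=\Omega\cap B(x,R(x))$. If $y\notin B$, the resolvent identity gives
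\[
G_\Omega(x,y)=\sum_{u\in B}\ \sum_{v\in\Omega\setminus B}G_\Omega(x,u)\,(DW)(u,v)\,G_{\Omega\setminus B}(v,y).
\]
The last factor does not depend on the phases in $B$. Averaging over these first and using (\ref{row}), we obtain
\[
g_\Omega(x)\le2C_1(1+2R(x))^d\sum_{v\in\Omega\setminus B}e^{-(|x-v|-2R(x))_+/8}\,g_{\Omega\setminus B}(v).
\]
Iterate until the ball contains $y$, and take the expectation. The result is
\begin{equation}\label{paths}
\E\big(\|G_\LL(x,y)\|^{1/2}\big)\le C_1\sum P\,e^{-\Delta/8}\prod_{i<n}2C_1(1+2R_i)^d .
\end{equation}
The sum is over $n\ge0$ and over deterministic sequences $x_0=x,x_1,\dots,x_n$ and $R_0,\dots,R_n\in\mathcal R\cup\{0\}$, subject to $|x_{i'}-x_i|>R_i$ for $i'>i$ and $|y-x_n|\le R_n$. Here
\[
P=\PP\Big(\bigcap_{i:\,R_i>0}E(x_i,R_i)\Big),\qquad\Delta=\sum_{i<n}(|x_{i+1}-x_i|-2R_i)_+ .
\]

\medskip\noindent{\bf Step 4: two bounds on $P$.}
Let $n_R$ be the number of indices with $R_i=R\in\mathcal R$. The corresponding points are more than $R$ apart. By comparing volumes in $\mathbb R^d$, a ball of radius $2R$ contains at most $5^d$ of them. So at least $5^{-d}n_R$ of the balls $B(x_i,R)$ are disjoint, and (\ref{E}) gives $P\le\exp(-5^{-d}n_RR/120)$. Raise this inequality to the power $R^{-1/2}/4$ and multiply over $R\in\mathcal R$. These powers add up to at most $1$, so
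\begin{equation}\label{P1}
P^{1/2}\le\prod_{i\le n}e^{-\eta\sqrt{R_i}},\qquad\eta=5^{-d}/960 .
\end{equation}

Next, let $I_i\subset\mathbb R$ be the closed interval with center $|x_i-x|$ and radius $2R_i$. These intervals cover $[0,|x-y|]$ except for a set of length at most $\Delta$. By Vitali's Lemma, some disjoint subfamily has $\sum R_i\ge(|x-y|-\Delta)/12$. The corresponding balls $B(x_i,R_i)$ are disjoint too, so (\ref{E}) gives
\begin{equation}\label{P2}
P^{1/2}\le e^{-(|x-y|-\Delta)/2880}.
\end{equation}

Insert the product of (\ref{P1}) and (\ref{P2}) in (\ref{paths}). Its right side is then at most
\[
C_1\,e^{-|x-y|/2880}\ \sum_{R\in\mathcal R\cup\{0\}}e^{-\eta\sqrt R}\ \sum_{n\ge0}\beta^n,
\]
where
\[
\beta=2C_1\sum_{R\in\mathcal R\cup\{0\}}(1+2R)^de^{-\eta\sqrt R}\sum_{|v|>R}e^{-(|v|-2R)_+/16}.
\]
In $\beta$, the term $R=0$ tends to $0$ as $\mu_0\to\infty$. The other terms add up to at most $C\sum_{R\in\mathcal R}R^{2d}e^{-\eta\sqrt R}$, which tends to $0$ as well. Thus $\beta\le1/2$ for $\mu_0$ large, and the Lemma follows. \ep

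\end{document}
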